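# The Gol'dshtein–Ukhlov spectral estimates by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gol'dshtein and Ukhlov showed that the image of a Sobolev–Poincaré domain under a weak 2-quasiconformal map with suitably integrable Jacobian has discrete Neumann spectrum, and they bounded its first eigenvalue from below. We give a short proof, with the same constants, from textbook facts about Sobolev spaces. It uses no composition-operator theory, capacity, area formula or Luzin condition (N). The point is that a Rayleigh quotient needs the change-of-variables formula only up to an unknown constant factor. In that form the formula is one integration by parts.

## 1. The theorem

A domain is a nonempty connected open subset of $\mathbb R^n$, $n\ge2$, and $H^1=W^{1,2}$. For a domain $D$ of finite measure, let $B_r(D)\le\infty$ be the best constant in

$$\inf_{b\in\mathbb R}\|u-b\|_{L^r(D)}\le B_r(D)\,\|\nabla u\|_{L^2(D)},\qquad u\in H^1(D).\tag{1}$$

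A homeomorphism $\varphi:U\to V$ of class $W^{1,1}_{\rm loc}$ between domains is *weak 2-quasiconformal with coefficient $K$* if

$$|D\varphi|^2\le K^2|J|\quad\text{a.e.},\qquad J=\det D\varphi,\tag{2}$$

where $|D\varphi|$ is the operator norm. The following are the main results of [1], whose arXiv version we cite throughout.

**Theorem.** *Let $U$ be bounded, and let $\varphi:U\to V$ be a weak 2-quasiconformal homeomorphism with coefficient $K$.*

**(A)** *If $U$ is Lipschitz and $J\in L^\infty(U)$, then the Neumann Laplacian on $V$ has discrete spectrum $0=\mu_0(V)<\mu_1(V)\le\mu_2(V)\le\cdots$, and*
$$\frac1{\mu_1(V)}\le \frac{K^2\,\|J\|_{L^\infty(U)}}{\mu_1(U)}.$$

**(C)** *If $2<r<\infty$, $B_r(U)<\infty$ and $J\in L^{r/(r-2)}(U)$, then the spectrum is again discrete and of this form, and*
$$\frac1{\mu_1(V)}\le K^2\,\|J\|_{L^{r/(r-2)}(U)}\,B_r(U)^2.$$

These are Theorems A and C of [1]. Theorem C there also assumes that $V$ is bounded, which we do not need. Theorem B of [1], an application to cusps, is treated in Section 4.

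## 2. Previous proofs and what is new

The proof in [1] follows the scheme of Gol'dshtein and Gurov [2]: pull a function back to $U$, apply Hölder's inequality and (1), and return to $V$. The later treatments known to me [4, 5, 6] use the same scheme and rely on the same theory. The computation is short, but it rests on three substantial inputs.

1. **The composition-operator theorem** [3] bounds the energy of the pull-back. It is formulated for quasicontinuous representatives.

2. **The change-of-variables formula for Sobolev maps**, with equality, transports the $L^2$ norm. This requires the area formula and Luzin's condition (N); see [7]. Condition (N) is automatic in (A). In (C), [1] neither assumes nor verifies it, and [4, 5], which treat a wider class of maps, add it as a hypothesis. It can be supplied by Step 1 below together with Reshetnyak's theorem that $W^{1,n}_{\rm loc}$ homeomorphisms satisfy (N); see [8].

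3. **A Rellich–Kondrachov theorem with spare integrability** gives compactness. In [1] this needs a Sobolev inequality on $V$ with exponent greater than $2$. Menovschikov [6, §2.3] works on the ball and assumes $J\in L^\sigma$ with $\sigma>n/2$. At the endpoint $r=2n/(n-2)$ of (C), both kinds of spare integrability can fail (Section 4).

What is new is a proof of (A) and (C), endpoint included, that keeps the pull-back scheme and removes all three inputs. The first two are replaced by one observation: the push-forward of $J\,dx$ has zero gradient, so it is a constant multiple of Lebesgue measure. **The constant cancels, so it never has to be computed.** The third disappears because the inequality that bounds $\mu_1$, applied to subsets of $V$, also gives compactness.

The individual devices are classical. The integration by parts is the one behind Heinz's analytic definition of degree [9] and Lax's proof of the change-of-variables formula [10], though we need no property of degree. The cancellation of a multiplicity in a Rayleigh quotient is familiar for coverings; see, for example, [11]. Deducing compactness from uniformly small tails is standard [12].

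Apart from basic measure theory and mollification, we use only these textbook facts.

- Smooth functions are dense in $H^1(D)$ for every open set $D$ (Meyers–Serrin). So are bounded smooth functions, since $m\tanh(f/m)\to f$ in $H^1$ as $m\to\infty$.
- The embedding $H^1(Q)\hookrightarrow L^2(Q)$ is compact for a cube $Q$ (Rellich).
- If $D$ is a domain of finite measure and $H^1(D)\hookrightarrow L^2(D)$ is compact, then its Neumann spectrum is a sequence $0=\mu_0<\mu_1\le\cdots\to\infty$, and $\mu_1=B_2(D)^{-2}$ (Rayleigh).
- For a bounded Lipschitz domain this embedding is compact, and $B_r<\infty$ whenever $2\le r<\infty$ and $\frac12-\frac1r\le\frac1n$ (Sobolev). This fact is not needed for (C).

## 3. Proof

We treat both parts together. Assume

$$2\le r<\infty,\qquad B:=B_r(U)<\infty,\qquad J\in L^s(U),\quad\text{where }\ \frac1s+\frac2r=1.$$

Thus $s=\infty$ when $r=2$. Since $U$ is bounded, $J\in L^1(U)$.

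**Step 1: $\varphi\in W^{1,n}_{\rm loc}$.** Test (1) with $\eta((x-x_0)/\varepsilon)$, where $x_0\in U$ and $\eta$ is a fixed nonzero smooth bump function. For small $\varepsilon$ this gives $\varepsilon^{n/r}\le C\varepsilon^{n/2-1}$. Hence $n/r\ge n/2-1$, that is, $2s\ge n$. By (2),
$$D\varphi\in L^{2s}(U)\subset L^n(U).$$

The mollifications of $\varphi$ therefore converge both locally uniformly and in $W^{1,n}_{\rm loc}$. In particular, for every $f\in C^\infty(V)$ we have $f\circ\varphi\in W^{1,n}_{\rm loc}(U)$, with the usual chain rule.

**Step 2: change of variables up to a constant.** We claim that for some $c\in(0,\infty)$,

$$\int_U (h\circ\varphi)\,|J|\,dx=c\int_V h\,dy\qquad\text{for all Borel }h\ge0.\tag{3}$$

If $v_1,\dots,v_n$ are smooth on $U$ and $v_1$ has compact support, integration by parts gives

$$\int_U\det(\nabla v_1,\dots,\nabla v_n)\,dx=\int_U d\,(v_1\,dv_2\wedge\dots\wedge dv_n)=0.$$

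The left side still vanishes for $v_i\in W^{1,n}_{\rm loc}$: mollify near the support of $v_1$ and pass to the limit by Hölder's inequality.

Let $h\in C_c^\infty(V)$. Then $h\circ\varphi$ has compact support, because $\varphi$ is a homeomorphism. By the chain rule,

$$\int_U(\partial_1h)(\varphi)\,J\,dx=\int_U\det\bigl(\nabla(h\circ\varphi),\nabla\varphi_2,\dots,\nabla\varphi_n\bigr)\,dx=0,$$

and likewise for $\partial_2h,\dots,\partial_nh$. So the finite signed measure $E\mapsto\int_{\varphi^{-1}(E)}J\,dx$ has zero distributional gradient on the connected set $V$. It is therefore a constant multiple $c_0$ of Lebesgue measure. Equivalently,

$$\int_A J\,dx=c_0\,|\varphi(A)|\qquad\text{for all Borel }A\subset U.$$

If $c_0=0$, then $J=0$ a.e., and (2) makes $\varphi$ constant, which is impossible. So $c_0\ne0$, and the last display shows that $c_0J\ge0$ a.e. This proves (3), with $c=|c_0|$, for indicator functions and hence for all Borel $h\ge0$. Taking $h=1$ shows that $|V|<\infty$.

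**Step 3: the constant cancels.** Let $f\in H^1(V)$ be bounded and smooth, and put $u=f\circ\varphi$. By the chain rule, (2) and (3),

$$\int_U|\nabla u|^2\le K^2\int_U|(\nabla f)\circ\varphi|^2\,|J|=c\,K^2\int_V|\nabla f|^2.$$

As $u$ is bounded, $u\in H^1(U)$. Let $b$ attain the infimum in (1) for $u$. For every Borel set $E\subset V$, by (3) and Hölder's inequality,

$$c\int_E|f-b|^2=\int_{\varphi^{-1}(E)}|u-b|^2\,|J|\le\|J\|_{L^s(\varphi^{-1}(E))}\,\|u-b\|_{L^r(U)}^2\le \|J\|_{L^s(\varphi^{-1}(E))}\;B^2\,c\,K^2\int_V|\nabla f|^2.$$

Divide by $c$:

$$\|f-b\|_{L^2(E)}\le\omega(E)\,\|\nabla f\|_{L^2(V)},\qquad \omega(E):=KB\,\|J\|_{L^s(\varphi^{-1}(E))}^{1/2}.\tag{4}$$

Taking $E=V$ and using density, we obtain

$$B_2(V)^2\le K^2\,\|J\|_{L^s(U)}\,B_r(U)^2.\tag{5}$$

**Step 4: compactness when $r>2$.** The number $b$ in (4) does not depend on $E$. The case $E=V$ gives $|b|\le C\|f\|_{H^1(V)}$ with $C=(1+\omega(V))\,|V|^{-1/2}$. Hence

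$$\|f\|_{L^2(E)}\le\bigl(\omega(E)+C|E|^{1/2}\bigr)\,\|f\|_{H^1(V)}.\tag{6}$$

By density, (6) holds for all $f\in H^1(V)$.

Write $V$ as a union of closed cubes $Q_1,Q_2,\dots$, and let $E_m=V\setminus(Q_1\cup\dots\cup Q_m)$. These sets decrease to the empty set. Since $s<\infty$ and $|V|<\infty$, dominated convergence gives $\omega(E_m)\to0$ and $|E_m|\to0$.

By (6), the embedding $H^1(V)\hookrightarrow L^2(V)$ is the norm limit of the operators $f\mapsto \mathbf 1_{Q_1\cup\dots\cup Q_m}f$. These are compact by Rellich's theorem on cubes, so the embedding is compact.

**Conclusion.** In case (C), Step 4 gives discreteness and (5) is the stated bound. In case (A), the standing assumptions hold for some $r>2$, so Step 4 gives discreteness. They also hold for $r=2$, and then (5) is the stated bound, because $B_2(U)^2=1/\mu_1(U)$. $\qquad\blacksquare$

## 4. Complements

Nothing in this section is needed for the proof above.

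### Hölder cusps

Let $n\ge3$, $\gamma_1,\dots,\gamma_{n-1}\ge1$, $\gamma=1+\sum_i\gamma_i$, and

$$H_g=\{x:\ 0<x_n<1,\ \ 0<x_i<x_n^{\gamma_i}\text{ for }i<n\}.$$

Write $H_1$ for the convex domain obtained when all $\gamma_i=1$.

**Corollary** (Theorem B of [1], with its constant corrected). *The Neumann spectrum of $H_g$ is discrete. If $r>2$, $s=r/(r-2)$ and $\frac{2n}{\gamma r}<a\le\frac{n-2}{\gamma-2}$, then*

$$\frac1{\mu_1(H_g)}\le A_a\Bigl(\int_{H_1}x_n^{(a\gamma-n)s}\,dx\Bigr)^{1/s}B_r(H_1)^2,\qquad A_a=\sum_{i<n}(a\gamma_i-1)^2+n-1+a^2.$$

*Proof.* Put $t=x_n$. As in [1], use the diffeomorphism
$$\varphi(x)=(x_1t^{a\gamma_1-1},\dots,x_{n-1}t^{a\gamma_{n-1}-1},t^a)$$
of $H_1$ onto $H_g$. Its Jacobian is $J=at^{a\gamma-n}$. Summing the squares of the entries of $D\varphi$, and using $x_i<t<1$ and $a(\gamma-2)\le n-2$, gives
$$|D\varphi|^2\le A_a\,t^{2a-2}\le (A_a/a)\,J.$$
Moreover $J\in L^s(H_1)$ exactly when $(a\gamma-n)s+n>0$, that is, when $a>2n/(\gamma r)$.

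The choice $r=\frac{2n}{n-2}$, $a=\frac{n-2}{\gamma-2}$ is always admissible and has $B_r(H_1)<\infty$, so (C) gives discreteness. The bound follows from (C) when $B_r(H_1)<\infty$, and is trivial otherwise. $\blacksquare$

In place of $A_a$, the arXiv version of [1] prints $a\bigl(a^2(1+\sum\gamma_i^2)-2a\sum\gamma_i\bigr)$. That statement is false: for the admissible values $n=3$, $\gamma_1=\gamma_2=2$, $r=4$, $a=\frac13$, this factor equals $-\frac59$. The correct expression $A_a$ appears in [5].

### The endpoint has no spare integrability

Take $n=3$, $r=6$ and $U=H_1$. With $t=x_3$, $L=1-\log t$ and $\lambda=1/(L\sqrt t)$, define

$$\varphi(x)=(\lambda x_1,\ \lambda x_2,\ 1/L).$$

Here $(1/L)'=\lambda^2$, $|t\lambda'|\le\lambda/2$ and $\lambda>1/2$. Therefore

$$J=\lambda^4,\qquad |D\varphi|^2\le\tfrac52\lambda^2+\lambda^4\le 11J,\qquad \int_UJ^{3/2}\,dx=\int_0^1\frac{dt}{tL^6}=\frac15.$$

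So (C) applies, although $J\notin L^\sigma(U)$ for every $\sigma>3/2$.

The image $V$ is a bounded cusp whose cross-section at height $\tau\in(0,1)$ has area $\tau^2e^{1-1/\tau}$. For $q>2$ and $1/q<\beta<1/2$, the function $e^{\beta/\tau}$ lies in $H^1(V)$ but not in $L^q(V)$. Thus the compactness arguments described in Section 2 do not apply to this case of (C), while Step 4 does.

### Other exponents

Let $1<p\le r<\infty$. Replace (2) by $|D\varphi|^p\le K^p|J|$, let $B_{r,p}$ be the constant in (1) with $W^{1,p}$ and $\|\nabla u\|_{L^p}$, and put $\frac1s+\frac pr=1$. Step 1 now gives $ps\ge n$, Step 2 is unchanged, and Steps 3 and 4 hold with $p$-th powers in place of squares. Hence

$$B_{p,p}(V)^p\le K^p\,\|J\|_{L^s(U)}\,B_{r,p}(U)^p$$

whenever the right side is finite. If also $r>p$, the embedding $W^{1,p}(V)\hookrightarrow L^p(V)$ is compact. This contains the $p$-Laplacian estimates of [1, Theorems 5.1 and 5.2].

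## References

1. V. Gol'dshtein, A. Ukhlov, *The spectral estimates for the Neumann–Laplace operator in space domains*, Adv. Math. 315 (2017), 166–193; arXiv:1607.00487.
2. V. Gol'dshtein, L. Gurov, *Applications of change of variables operators for exact embedding theorems*, Integral Equations Operator Theory 19 (1994), 1–24.
3. V. Gol'dshtein, L. Gurov, A. Romanov, *Homeomorphisms that induce monomorphisms of Sobolev spaces*, Israel J. Math. 91 (1995), 31–60.
4. V. Gol'dshtein, A. Ukhlov, *Composition operators on Sobolev spaces and Neumann eigenvalues*, arXiv:1801.10421.
5. P. Garain, V. Pchelintsev, A. Ukhlov, *On the Neumann $(p,q)$-eigenvalue problem in Hölder singular domains*, arXiv:2301.11037.
6. A. Menovschikov, *Weighted Neumann-to-Steklov limits for nonlinear eigenvalues and trace constants*, arXiv:2605.09759.
7. P. Hajłasz, *Change of variables formula under minimal assumptions*, Colloq. Math. 64 (1993), 93–101.
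8. P. Koskela, J. Malý, T. Zürcher, *Luzin's condition (N) and Sobolev mappings*, Rend. Lincei Mat. Appl. 23 (2012), 455–465.
9. E. Heinz, *An elementary analytic theory of the degree of mapping in $n$-dimensional space*, J. Math. Mech. 8 (1959), 231–247.
10. P. D. Lax, *Change of variables in multiple integrals*, Amer. Math. Monthly 106 (1999), 497–501.
11. M. Beeson, *On the finiteness problem for relative minima of area bounded by a real-analytic Jordan curve*, arXiv:math/0612001.
12. V. Maz'ya, *Sobolev Spaces, with Applications to Elliptic Partial Differential Equations*, 2nd ed., Springer, 2011.
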